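\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\n}{\underline{n}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\bnu}{\overline{\nu}}
\newcommand{\D}{\varDelta}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf\Large Large Excursions of Reflected L\'evy Processes:\\ Joint Local Asymptotics of Lifetime and Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the joint local asymptotics of the lifetime $\zeta$ and the height $\overline\epsilon$ of excursions of a L\'evy process $X$ reflected at its infimum. The process has mean $-\beta<0$ and a locally regularly varying L\'evy measure, with mass $f(x)$ per unit length near $x$. The mass of $\{\zeta\in(t,t+\delta],\,\overline\epsilon\in(x,x+\delta']\}$ has infinitely many phases. If $\beta t/x\to T\in(k-1,k)$ with $k\ge2$, it is an explicit multiple of $f(x)^kx^{2k-3}$, and the conditioned excursion converges to a random sawtooth with $k$ teeth. If $\beta t/x\to k\ge2$, at any rate, we express it through a moment of order $2k-3$ of $(X_t+kx)^+$. Near the diagonal $\beta t=x$ it is given by the first-passage law of $X$. With finite variance, Gaussian fluctuations are visible at only finitely many of these transitions. For excursions that are much longer than they are high, we find the exponential rate of decay up to $o(1/x)$. The L\'evy measure need not have a density, and the negative jumps need only have a finite mean.
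\end{abstract}

\section{Introduction and main results}

Let $X=\{X_t:t\ge0\}$ be a real L\'evy process with finite negative mean $\EE[X_1]=-\beta$, Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\nu$. Let $\underline X$ and $\overline X$ be its running infimum and supremum, and let $\n$ be the excursion measure of $X-\underline X$ away from zero. An excursion $\epsilon$ has \textsl{lifetime} $\zeta$ and \textsl{height} $\overline\epsilon=\sup_{s<\zeta}\epsilon_s$. We write
\[
\D_\delta:=(0,\delta],\qquad \bnu(x):=\nu\big((x,\infty)\big),\qquad \tau_z:=\inf\{r>0:X_r<-z\}.
\]
We work throughout under the hypotheses of Wu and Xu \cite{WX}.

\begin{condition}\label{C}
The state $0$ is regular for $(0,\infty)$. For some $\alpha>1$ and every $\delta>0$, the function $x\mapsto\nu(x+\D_\delta)$ is regularly varying at infinity with index $-\alpha-1$.
\end{condition}

By \cite[Proposition 3.3]{WXa}, the tail $\bnu$ is then regularly varying with index $-\alpha$, and
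\[
\nu(x+\D_\delta)\sim\delta f(x),\qquad\text{where } f(x):=\alpha\,\bnu(x)/x .
\]
The local laws of the lifetime and of the height were found separately in \cite{WX}:
\[
\n(\zeta\in t+\D_\delta)\sim\n(\zeta)\,\beta\delta f(\beta t),\qquad \n(\overline\epsilon\in x+\D_{\delta'})\sim\n(\zeta)\,\delta' f(x).
\]
Here $\n(\zeta)<\infty$ is the integral of $\zeta$. That paper also gives two qualitative facts about the pair. For $x=\beta t$ the two events have negligible overlap. Yet conditioning on either one confines the other variable to any window wider than the fluctuations of $X_t+\beta t$. These facts leave open even the order of magnitude of
\begin{equation}\label{L}
\LL(t,x):=\n\big(\zeta\in t+\D_\delta,\ \overline\epsilon\in x+\D_{\delta'}\big),
\end{equation}
where $\delta,\delta'>0$ are fixed. The present paper is about this quantity and asks three questions.
\begin{itemize}
\item What is the joint local law near the diagonal $\beta t=x$?
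\item An excursion of height $x$ typically lasts for a time $x/\beta$. How does it manage to last longer, and at what cost?
\item What happens where one such mechanism gives way to the next?
\end{itemize}

\subsection{Literature review}

Tail asymptotics for first-passage times under negative drift were obtained by Denisov and Shneer \cite{DS}. Local versions for random walks are due to Denisov, Vatutin and Wachtel \cite{DVW}, and the oscillating stable regime for L\'evy processes was treated by Doney and Rivero \cite{DR}. In the present setting, the shapes of large excursions, their entrance laws and local first-passage laws are studied in \cite{CWX,CWXb,WX,WXc}. The negative-drift results all describe events produced by a single large jump. For that situation, see also the conditional limit theorem of Armend\'ariz and Loulakis \cite{AL}, and Stufler's local limit theorem for the largest degree of a size-conditioned subcritical tree \cite{Stu}, a relative of our diagonal case.

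That a heavy-tailed process realizes a rare event with the fewest possible large jumps is a well-established principle. Rhee, Blanchet and Zwart \cite{RBZ} proved it on path space, for macroscopic sets separated from the paths with fewer jumps. Kerriou and M\"orters \cite{KM} proved a version for sums of truncated variables. This principle predicts the number of teeth in Theorem~\ref{T1}. It does not resolve windows of width one, and the separation hypothesis fails on the critical lines of Theorem~\ref{T2}. A related competition between fluctuations and an additional jump occurs in the half-loaded two-server queue of Blanchet and Murthy \cite{BM}.

For confinement in an interval, Bertoin \cite{Ber97} expressed the decay rate through scale functions when the jumps are one-sided. Aurzada and Dereich \cite{AD} studied general L\'evy processes in small intervals.

\subsection{Main results}

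All limits are taken as $x\to\infty$, with $t$ depending on $x$.

\medskip
\textit{\textbf{Between the critical lines.}}
For $j\ge2$ and $T>1$, let $\mathcal S_j(T)$ be the set of $(a_1,\dots,a_j;h_1,\dots,h_{j-1})$ such that, with $h_0=h_j=0$,
\[
0\le h_{l-1},h_l<a_l\quad(1\le l\le j),\qquad \max_l a_l=1,\qquad \sum_{l=1}^j(a_l-h_l)=T .
\]
Such a point describes a \textsl{sawtooth}. The path starts at $a_1$, descends with slope $-\beta$ to $h_1$, jumps to $a_2$, and so on, until it descends from $a_j$ to $0$ and stays there. The set $\mathcal S_j(T)$ is the union of the $j$ faces $\{a_i=1\}$. On the $i$-th face, $(a_l)_{l\ne i}$ and $(h_l)_{1\le l\le j-2}$ are free coordinates, and $d\omega$ denotes Lebesgue measure in them. Put
\begin{equation}\label{phi}
\varphi_j(T):=\int_{\mathcal S_j(T)}\ \prod_{l=1}^j(a_l-h_{l-1})^{-\alpha-1}\,d\omega .
\end{equation}

\begin{theorem}\label{T1}
Let $k\ge2$ be an integer and suppose that $\beta t/x\to T\in(k-1,k)$. Then $0<\varphi_k(T)<\infty$ and
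\[
\LL(t,x)\sim\n(\zeta)\,\delta\delta'\,\beta^{2-k}\,\varphi_k(T)\,f(x)^k\,x^{2k-3}.
\]
Conditionally on the event in \eqref{L}, the path $\{\epsilon_{xs}/x:s>0\}$ converges weakly in $D((0,\infty);\mathbb R)$ to a random sawtooth. Its law on $\mathcal S_k(T)$ has density proportional to the integrand in \eqref{phi}.
\end{theorem}

Thus $\log\LL(t,x)/\log x\to-(\alpha-1)\lceil T\rceil-3$. For $1<T<2$, the constant is
\[
\varphi_2(T)=(2-T)(T-1)^{-\alpha-1}+\int_{T-1}^1\big(a(T-a)\big)^{-\alpha-1}da .
\]

\textit{\textbf{The critical lines.}}
As $T\uparrow k$ the constant $\varphi_k(T)$ vanishes. A small gain of time then matters, and it can come from fluctuations or from a further jump of any size. One formula covers all these possibilities.

\begin{theorem}\label{T2}
Let $k\ge2$ be an integer, put $m:=2k-3$, and suppose that $\beta t/x\to k$. Then
\[
\LL(t,x)\sim\n(\zeta)\,\delta\delta'\,\beta^{2-k}f(x)^k\Big\{\frac{k}{m!}\,\EE\Big[\big((X_t+kx)^+\wedge x\big)^m\Big]+\kappa_k\,x^{m+1}\bnu(x)\Big\}.
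\]
Here $\kappa_k=0$ if $m\le\alpha$. If $m>\alpha$, then $\varphi_{k+1}(k)<\infty$ and
\[
\kappa_k=\frac1\beta\Big(\alpha\,\varphi_{k+1}(k)-\frac{k^2m}{m!\,(m-\alpha)}\Big).
\]
\end{theorem}

The difference $\beta t-kx$ may have either sign and any size $o(x)$. By passing to subsequences, Theorems~\ref{T1} and~\ref{T2} give the exact asymptotics of $\LL(t,x)$ whenever $\beta t/x$ stays in a compact subset of $(1,\infty)$.

\medskip
\textit{\textbf{The diagonal.}}
Define a measure on pairs of times and levels by
\[
\Pi(A\times B):=\int_B\PP(\tau_z\in A)\,dz .
\]

\begin{theorem}\label{T3}
Suppose that $\beta t/x\to T\in(0,1]$, and put $R:=(t+\D_\delta)\times(x+\D_{\delta'})$. If $\Pi(R)/(xf(x))\to\infty$, then
\[
\LL(t,x)\sim\n(\zeta)\,f(x)\,\Pi(R).
\]
The hypothesis on $\Pi(R)$ holds whenever $T=1$ and $\liminf\PP(X_t\le-x)>0$.
\end{theorem}

The last condition covers the fluctuation window around the diagonal and the whole zone between this window and the regime of Theorem~\ref{T1}. With finite variance, the formulas become explicit in the central windows.

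\begin{corollary}\label{Cor}
Suppose that $\alpha>2$ and $\varsigma^2:=\mathrm{Var}(X_1)<\infty$. Let $(kx-\beta t)/\sqrt x\to z\in\mathbb R$ for an integer $k\ge1$, and let $\mathcal N$ be standard normal. Then
\[
\frac{\LL(t,x)}{\n(\zeta)\delta\delta'}\sim
\begin{cases}
\beta f(x)\,(2\pi\varsigma^2t)^{-1/2}\,e^{-\beta z^2/(2\varsigma^2)}, & k=1,\\[4pt]
\dfrac{k\beta^{2-k}}{(2k-3)!}\,f(x)^kx^{k-3/2}\,\EE\Big[\big((z+\varsigma\sqrt{k/\beta}\,\mathcal N)^+\big)^{2k-3}\Big], & 2\le k<\alpha+\frac12,\\[8pt]
\beta^{1-k}\varphi_{k+1}(k)\,f(x)^{k+1}x^{2k-1}, & k>\alpha+\frac12 .
\end{cases}
\]
\end{corollary}

The first line gives the exact rate in the overlap theorem \cite[Theorem 1.5]{WX}:
\[
\n\big(\overline\epsilon\in\beta t+\D_{\delta'}\,\big|\,\zeta\in t+\D_\delta\big)\sim\frac{\delta'}{\varsigma\sqrt{2\pi t}} .
\]
The last line shows that from some point on, the central window of a transition carries no trace of the Gaussian fluctuations.

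\medskip
\textit{\textbf{Long and low excursions.}}
The final result allows an unbounded number of teeth. Put
\[
\ell_x:=\log\frac{\beta}{x^2f(x)},\qquad \theta_x:=\frac{\ell_x+2\log\ell_x}{x},\qquad \Lambda(\theta):=\beta\theta-\int_{(-\infty,0)}\big(e^{\theta y}-1-\theta y\big)\,\nu(dy).
\]

\begin{theorem}\label{T4}
Uniformly in $t\ge2x/\beta$,
\[
\log\LL(t,x)=-t\big(\Lambda(\theta_x)+o(1/x)\big)+O(\log x).
\]
If $\EE[X_1^-\log^+X_1^-]<\infty$, then $\Lambda(\theta_x)$ may be replaced by $\beta\theta_x$.
\end{theorem}

Two things are not settled here. For $t/x\to\infty$ we do not identify the prefactor. For excursions that are too short for their height, Theorem~\ref{T3} applies only when its hypothesis holds. Otherwise the answer depends on the negative tail, and we do not treat that case.

\subsection{Methodologies}

We expand $\LL(t,x)$ in the number of jumps exceeding $\eta x$, for a small $\eta$. The size of the jump leading to the highest peak absorbs the height window. The time of the last jump absorbs the lifetime window. Between the critical lines, what remains is evaluated by the law of large numbers.

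Near a critical line the small jumps may themselves be conditioned on a rare event. We do not compute its probability. We show that the probability is insensitive to the perturbations caused by the start of the excursion, the peaks and the overshoots. For bounded perturbations this is the counting argument behind the ratio limit theorems of Chung and Erd\H os \cite{CE} and Stone \cite{Sto}. For unbounded ones we use a weighted version: a perturbation of size $y$ can be imitated by a jump of size $y$, and such a jump can be placed anywhere in a time interval of length of order $x$. Theorem~\ref{T4} follows from an exponential change of measure under which each tooth has weight close to one.

\medskip
\textit{\textbf{Organization of the paper.}}
Section~\ref{S2} contains the auxiliary estimates. Theorems~\ref{T1}, \ref{T2}, \ref{T3} and~\ref{T4} are proved in Sections~\ref{S3}, \ref{S4}, \ref{S5} and~\ref{S6}, respectively. Corollary~\ref{Cor} is proved at the end of Section~\ref{S5}.

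\medskip
\textit{\textbf{Notation.}}
We write $t\asymp x$ if $t/x$ stays in a compact subset of $(0,\infty)$, and $|J|$ for the length of an interval $J$. Constants $C,c>0$ may change from line to line. We put $p:=x\bnu(x)$, which is $x^{1-\alpha+o(1)}$.

\section{Preliminaries}\label{S2}

\subsection{Fluctuation theory}

We use the Markov property and the compensation formula under $\n$, together with the following facts.
\begin{itemize}
\item[(F1)] For fixed $\eta>0$, uniformly over intervals $J\subset(\eta x,\infty)$,
\[
\nu(J)=\int_Jf(y)\,dy+o(f(x))(1+|J|).
\]
Indeed, by monotonicity $\nu(y+\D_\ell)/f(y)\to\ell$ uniformly in $\ell\le1$, and $J$ can be cut into unit pieces. Also $\int_y^\infty z\,\nu(dz)$ is of order $y\bnu(y)$, by Karamata's theorem.
\item[(F2)] $\n(\zeta>s)\sim\n(\zeta)\bnu(\beta s)$ as $s\to\infty$; see \cite{CWX}.
\item[(F3)] For $\rho>0$, $\PP(X_t+\beta t>z)\sim t\bnu(z)$ as $t\to\infty$, uniformly in $z\ge\rho t$; see \cite[Corollary 1.4]{WXa}. For $\beta'<\beta$ and $y\ge1$, $\PP(\sup_r(X_r+\beta'r)>y)\le C\int_y^\infty z\,\nu(dz)$; see \cite{Kor}.
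\item[(F4)] Let $G$ be the time of the overall supremum $\overline X_\infty$. The process $X_{G+\cdot}-\overline X_\infty$ is independent of $(G,\overline X_\infty,\underline X_{G-})$, and $\PP(G\in ds)=\n(\zeta>s)\,ds/\n(\zeta)$; see \cite{GP} and \cite[Chapter VI]{Ber}.
\item[(F5)] The variables $X_t-\underline X_t$ are tight. For fixed $\ell$, the variables $\underline X_t-\underline X_{t+\ell}$ are uniformly integrable, and their mean tends to $\beta\ell$. Also $\sup_y\PP(X_t\in y+\D_\ell)\to0$. See \cite[Section 2.2]{WX}.
\item[(F6)] The overshoots $O_z:=-X_{\tau_z}-z$, $z\ge0$, are tight. Indeed, the expected time spent in a unit interval is bounded, so compensation gives $\PP(O_z>K)\le C\sum_{i\ge0}\nu((-\infty,-K-i))$.
\end{itemize}
We also use the Mecke formula for the Poisson measure of jumps; see \cite[Chapter 4]{LP}.

\subsection{Global auxiliary lemmas}

Given $\eta\in(0,1)$, call a jump \textsl{big} if it exceeds $b:=\eta x$. Let $Y$ be the process obtained from $X$ by deleting its big jumps, and let $\nu_b$ be the restriction of $\nu$ to $(b,\infty)$. Then $Y\le X$, and $Y=X$ on $[0,Cx]$ outside an event of probability $O(p)$.

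We call a quantity \textsl{negligible}, and write $O(x^{-N})$, if for each prescribed $N$ it is $O(x^{-N})$ once $\eta$ is small enough in terms of $N$ and the other fixed parameters. A negligible quantity remains so after multiplication by a fixed power of $x$.

\begin{lemma}\label{L1}
Fix $\ve\in(0,1)$ and $K\ge1$, and let $u\asymp x$.
\begin{enumerate}
\item[(1)] Outside an event of negligible probability, $Y_r\le-(1-\ve)\beta r+\ve x$ for all $r\ge0$.
\item[(2)] Outside such an event, the sum of the jumps of size in $(K,b]$ up to time $u$ is at most $u\int_K^\infty y\,\nu(dy)+\ve x$.
\item[(3)] The excursions whose age or height exceeds $\ve x$ before any big jump have negligible $\n$-measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\theta=N\log x/(\ve x)$ and $\eta<(\alpha-1)\ve/N$. Since $e^w-1-w\le w^2\wedge|w|$ for $w\le1$,
\[
\log\EE\, e^{\theta(Y_1+\beta)}\le\frac{\sigma^2\theta^2}2+\int\big((\theta y)^2\wedge|\theta y|\big)\nu(dy)+e^{\theta b}\,\bnu(1/\theta)=o(\theta).
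\]
So $\exp\{\theta(Y_r+(1-\ve)\beta r)\}$ is a supermartingale, and the event in (1) fails with probability at most $e^{-\theta\ve x}=x^{-N}$. The same computation and Chernoff's bound give (2). For the height in (3), apply (1) after the excursion first exceeds level $1$, using $\n(\overline\epsilon>1)<\infty$. For the age, combine this with the Markov property at time $1$, the bound $\n(\zeta>1)<\infty$, and (1) with a smaller $\ve$.
\end{proof}

The next lemma says that conditioning on $X_u$ has little effect on the beginning of the path.

\begin{lemma}\label{L2}
Let $u\asymp x$. The following hold uniformly over measurable $\Phi:\mathbb R\to[0,1]$.
\begin{enumerate}
\item[(1)] If $K$ is fixed and $F\in\sigma(X_r:r\le K)$, then $\EE[\Phi(X_u);F]=(\PP(F)+o(1))\,\EE\Phi(X_u)+O(x^{-N})$.
\item[(2)] If $S\subset(1,\infty)$ is a fixed Borel set, then $\int_S\EE\Phi(X_u+y)\,\nu(dy)=(\nu(S)+o(1))\,\EE\Phi(X_u)+O(x^{-N})$.
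\item[(3)] Given $\ve>0$, for $K$ large and $\eta$ small, $\int_K^{\eta x}y\,\EE\Phi(X_u+y)\,\nu(dy)\le\ve\,\EE\Phi(X_u)+O(x^{-N})$.
\item[(4)] Given $\ve>0$, for $K$ large and $\eta$ small,
\[
\EE\Big[\Phi(X_u);\ \sup_{K\le r\le u}X_r\ge0,\ \text{no big jump in }[0,u]\Big]\le\ve\,\EE\Phi(X_u)+O(x^{-N}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $[0,u]$ into $n=\lfloor u/K\rfloor$ blocks of length $K$ and a remainder. Permuting the increments on these blocks changes neither $X_u$ nor the law of the path.

(1) We may replace $\one_F$ by the fraction of blocks on which $F$ occurs. By Hoeffding's inequality this fraction is within $x^{-1/3}$ of $\PP(F)$, outside an event of probability $2e^{-cx^{1/3}}$.

(2) Let $N_S$ count the jumps of size in $S$ up to time $u$. By the Mecke formula, $u$ times the integral equals $\EE[N_S\Phi(X_u)]$. Now use the concentration of the Poisson variable $N_S$.

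(3) In the same way, $u$ times the integral equals $\EE[\Sigma\,\Phi(X_u)]$, where $\Sigma$ is the sum in Lemma~\ref{L1}(2). Apply that lemma, and the Cauchy--Schwarz inequality on its exceptional event.

(4) Times $r>nK$ are covered by Lemma~\ref{L1}(1). Let
\[
\phi_i:=\sup_{r\le K}\big(X_{(i-1)K+r}-X_{(i-1)K}+\beta r\big)\ge0 .
\]
If $\phi_1+\dots+\phi_l\le l\beta K/3$ for all $l\le n$, then $X$ stays strictly below zero on $[K,nK]$. Given the permutation-invariant $\sigma$-field, the averages of the $\phi_i$ form a reverse martingale. So the conditional probability that one of these inequalities fails is at most $3\overline\phi/(\beta K)$, where $\overline\phi=n^{-1}\sum_{i\le n}\phi_i$.

It remains to see that $\overline\phi/K$ is small when there is no big jump. The jumps of size in $(K_0,b]$ contribute little for large $K_0$, by Lemma~\ref{L1}(2). Once the jumps above $K_0$ are deleted, the $\phi_i$ have exponential moments and mean $o(K)$, so Cram\'er's bound applies.
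\end{proof}

Put $Q_t(D):=\PP(X_t\ge-D)$.

\begin{lemma}\label{L3}
Let $t\asymp x$, and let $F$ be a finite measure on $[0,\infty)$ with $F((y,\infty))\le C\int_y^\infty z\,\nu(dz)$ for $y\ge1$. For every $\ve>0$ there is $C_\ve$ such that, for large $x$ and all $D\in\mathbb R$,
\[
\int Q_t(D+y)\,F(dy)\le\big(F([0,\infty))+\ve\big)\,Q_t(D)+C_\ve p .
\]
\end{lemma}
\begin{proof}
The function $Q_t$ is non-decreasing. Lemma~\ref{L2}(2) with $S=(K,\infty)$ therefore gives $Q_t(D+K)\le(1+o(1))Q_t(D)+O(x^{-N})$, which handles $y\le K$. By monotonicity again, the integral over $y>K$ is at most $C\int_K^\infty yQ_t(D+y)\,\nu(dy)$. Apply Lemma~\ref{L2}(3) on $(K,\eta x]$, and note that $\int_{\eta x}^\infty y\,\nu(dy)=O(p)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $t\asymp x$, and let $\LL_j$ be the part of $\LL(t,x)$ coming from excursions with exactly $j$ big jumps. By Lemma~\ref{L1}(3), $\LL_0$ is negligible. By compensation, the excursions with at least $j$ big jumps before time $t+\delta$ have measure $O(p^j)$. So only finitely many $j$ matter.

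Fix a small $\rho_0>0$ and define
\[
\mu(ds,dh):=\one_{\{s\le\rho_0x\}}\,\n\Big(\epsilon_s\in dh,\ \zeta>s,\ \sup_{r\le s}\epsilon_r\le\rho_0x,\ \text{no big jump in }(0,s]\Big)\,ds .
\]
This measure is dominated by $\n(\epsilon_s\in dh,\zeta>s)\,ds$, which has mass $\n(\zeta)$, and converges to it in total variation.

Let $Y^1,\dots,Y^j$ be independent copies of $Y$, and let $\tau^l(a)$ be the first passage time of $Y^l$ below $-a$. Given $(s,h_0)$, jump sizes $y_1,\dots,y_j$ and durations $v_1,\dots,v_{j-1}$, put
\[
a_l:=h_{l-1}+y_l,\qquad h_l:=a_l+Y^l_{v_l},\qquad v_j:=\tau^j(a_j),\qquad M_l:=\sup_{r\le v_l}Y^l_r .
\]
In this section these levels are unscaled. Compensation at the big jumps and Lemma~\ref{L1}(3) give
\begin{equation}\label{rep}
\LL_j=(1+o(1))\int\mu(ds,dh_0)\int\nu_b^{\otimes j}(dy)\int dv_1\cdots dv_{j-1}\ \PP(E)+O(x^{-N}),
\end{equation}
where $E$ is the event that
\[
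v_l<\tau^l(a_l)\ \ (l<j),\qquad s+v_1+\dots+v_j\in t+\D_\delta,\qquad \max_l(a_l+M_l)\in x+\D_{\delta'}.
\]
The factor $1+o(1)$ is the probability $e^{-O(x\bnu(b))}$ of having no further big jump.

We split the last condition according to the index $i$ of the highest peak, requiring $a_i+M_i\in x+\D_{\delta'}$ and $a_l+M_l\le x'$ for $l\ne i$. Summing over $i$ gives an upper bound when $x'=x+\delta'$ and a lower bound when $x'=x$. If $i=j$, Lemma~\ref{L1}(1) lets us replace $M_j$ by $\overline Y^{\,j}_\infty$ at negligible cost.

Since $\nu$ may be singular, the last jump needs a separate argument.

\begin{lemma}\label{L4}
Let $\tau(a)$ be the first passage time of $Y$ below $-a$, and let $h\ge0$ and $r\in\mathbb R$. Let $\mathcal C$ be one of the two conditions
\[
a+\overline Y_\infty\in x+\D_{\delta'}\qquad\text{or}\qquad a+\overline Y_{\tau(a)}\le x' .
\]
Let $\mathcal C^+$ be $a+\overline Y_\infty\in(x-1,x+\delta'+2]$ in the first case and $0<a\le x+\delta'+2$ in the second. There is a constant $K$ such that replacing $\nu_b(da-h)$ by $f(a-h)\one_{\{a-h>b\}}\,da$ in
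\[
\int\PP\big(\tau(a)\in r+\D_\delta,\ \mathcal C\big)\,\nu_b(da-h)
\]
changes this integral by at most
\[
o(f(x))\int\PP\big(\tau(a)\in r+\D_{\delta+K},\ \mathcal C^+\big)\,da+O(x^{-N}),
\]
uniformly in $h$ and $r$.
\end{lemma}
\begin{proof}
For a fixed path the admissible values of $a$ form an interval $J$. By (F1) the change is at most $o(f(x))\,\EE[|J|+\one_{\{J\ne\emptyset\}}]$. The term $\EE|J|$ is of the required form.

For an integer $c\ge0$ let $S_c:=\inf\{v>r^+:Y_v<-c\}$. If $J$ meets $(c,c+1]$, then $\tau(c+1)>r$ and $S_c\le r+\delta$. In the first case we also have $c\ge x/3$ and $\overline Y_\infty=\overline Y_{S_c}$, outside a negligible event, so that $c+\overline Y_{S_c}\in(x-1,x+\delta']$. All these conditions are known at the stopping time $S_c$.

For large $K$, with conditional probability at least $1/2$, the process then falls by more than $2$ within time $K$ and never rises by $x/3$. In that case every $a\in(c+1,c+2]$ satisfies $\tau(a)\in r+\D_{\delta+K}$ and $\mathcal C^+$. Sum over $c$.
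\end{proof}

Let $\varphi_j^\eta(T)$ be the integral \eqref{phi} restricted to the set where $a_l-h_{l-1}>\eta$ for all $l$.

\begin{proposition}\label{P1}
Let $j\ge2$. If $t\asymp x$, then $\LL_j=O(f(x)^jx^{2j-3})+O(x^{-N})$. Suppose that $\beta t/x\to T>1$, and that $T\ne1+\eta$ if $j=2$. Then
\[
\LL_j=\big(\n(\zeta)\,\delta\delta'\beta^{2-j}\varphi^\eta_j(T)+o(1)\big)f(x)^jx^{2j-3}+O(x^{-N}).
\]
The same holds for $X$ started at $h$ and killed below zero, with $\n(\zeta)$ replaced by $\EE[\tau_h]$, uniformly for $h$ in compact subsets of $(0,\infty)$.
\end{proposition}
\begin{proof}
Fix the index $i$ of the highest peak and apply Lemma~\ref{L4} to the last jump. Integrating its error term over $v_{j-1}$ gives $o(xf(x))$ if $i<j$ and $o(f(x))$ if $i=j$. If $i<j$, the height condition confines $y_i$ to an interval of length $\delta'$ once the other jumps, the durations and the paths are fixed. This contributes a factor $O(f(x))$. Each remaining jump contributes $O(xf(x))$, and each of $v_1,\dots,v_{j-2}$ contributes $O(x)$. So the total error is $o(f(x)^jx^{2j-3})$.

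In the main term $a_j$ is integrated against Lebesgue measure. Replace $v_{j-1}$ by a new variable $r\in(0,\delta]$ through
\begin{equation}\label{sub}
v_{j-1}=t+r-s-v_1-\dots-v_{j-2}-\tau^j(a_j).
\end{equation}
The lifetime condition disappears, and $r$ contributes a factor $\delta$. If $i<j$, integrate next over $y_i$. By (F1) this gives $\delta'f(y_i)(1+o(1))$. If $i=j$, integrate $a_j$ over its window of length $\delta'$. The same count as before proves the first claim.

Divide the remaining jumps, levels and durations by $x$. The finite measures $\nu_b(x\,dy)/(xf(x))$ converge weakly to $y^{-\alpha-1}dy$ on $(\eta,\infty)$. The pair $(s,h_0)$ is tight under $\mu$. By the functional law of large numbers, $Y^l_{xv}/x\to-\beta v$ and $\tau^j(xa)/x\to a/\beta$ locally uniformly in probability, and $M_l/x\to0$. Hence the normalized integrand is bounded and converges continuously at every point where none of the limiting constraints
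\[
h_l\ge0,\qquad a_l-h_l\ge0\quad(l<j),\qquad a_l\le1\quad(l\ne i),\qquad a_l-h_{l-1}>\eta
\]
holds with equality.

These exceptional points form a Lebesgue-null set. Indeed, the face is cut out by $a_i=1$ and $\sum(a_l-h_l)=T$. Apart from $a_i$, the only functions above that can be constant on it are $a_2-h_1$ and $a_1-h_1$ for $j=2$. The constant value is then $T-1$, which is neither $0$ nor $\eta$.

Finally, change variables from jumps and durations to $(a_l)_{l\ne i}$ and $(h_l)_{l\le j-2}$. Since $\beta v_l=a_l-h_l$ in the limit, the Jacobian is $\beta^{2-j}$. Summing over $i$, we get the same limit for both choices of $x'$.

The proof used only the total mass and tightness of $\mu$, and Lemma~\ref{L1}(3). These properties hold uniformly for the occupation measure of the killed process started in a compact set.
\end{proof}

Since $x^2f(x)\to0$, the proposition gives, for $j\ge2$,
\begin{equation}\label{tail}
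\sum_{l\ge j}\LL_l=O\big(f(x)^jx^{2j-3}\big)+O(x^{-N}).
\end{equation}
Moreover, on the event of Lemma~\ref{L1}(1) with $\ve=\rho_0$, each duration $v_l$ is at most $(1+C\rho_0)x/\beta$. Taking $\rho_0$ small, we find that
\begin{equation}\label{few}
\LL_j\ \text{is negligible if }\ j<\liminf\beta t/x .
\end{equation}

\textbf{\textit{Proof of Theorem~\ref{T1}.}}
On $\mathcal S_k(T)$ the $k$ jumps $a_l-h_{l-1}$ are at most $1$ and sum to $T$. So each is at least $T-k+1>0$. Thus $\varphi_k(T)=\varphi_k^\eta(T)<\infty$ for small $\eta$, and $\varphi_k(T)>0$ since the faces have interior points. The asymptotic formula follows from Proposition~\ref{P1}, \eqref{tail} and \eqref{few}.

The proofs of Lemma~\ref{L4} and Proposition~\ref{P1} are unaffected if the variables $a_l/x$ and $h_l/x$ are further restricted to intervals. This identifies the limit law of the levels. We may also add the event that $s$, $h_0$ or some $\sup_{r\le t+\delta}|Y^l_r+\beta r|$ exceeds $\ve x$, and the limit is then zero. So the rescaled path is asymptotically linear between the big jumps, which proves the convergence. \qed

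\section{Proof of Theorem \ref{T2}}\label{S4}

Throughout this section $\beta t/x\to k\ge2$ and $m=2k-3$. Put
\[
H(\rho):=\EE\big[\big((X_t+kx)^+\wedge\rho x\big)^m\big],\qquad B:=x^{m+1}\bnu(x)=px^m,\qquad c_k:=\n(\zeta)\delta\delta'\beta^{2-k}\frac{k}{m!}.
\]
The main work is in the following lemma, proved in Section~\ref{S42}.

\begin{lemma}\label{L5}
For every $\ve>0$ there is $C_\ve$ with the following property. If $\rho$ is small, and $\eta$ is small in terms of $\rho$, then for large $x$
\[
\LL_k\le f(x)^k\big[(1+\ve)c_kH(\rho)+C_\ve\rho^mB\big].
\]
Moreover, there is $C_{\ve,\eta}$ such that, for every fixed $\rho'\in(0,\rho)$ and large $x$,
\[
\LL_k\ge f(x)^k\big[(1-\ve)c_kH(\rho')-C_{\ve,\eta}\,\rho'^{\,m}B\big].
\]
\end{lemma}

\textbf{\textit{Proof of Theorem~\ref{T2}.}}
Since $kx-\beta t=o(x)$, (F3) gives, for fixed $\rho\in(0,1)$,
\begin{equation}\label{H}
H(1)-H(\rho)=\big(\gamma(\rho)+o(1)\big)B,\qquad \gamma(\rho):=\frac{km}{\beta}\int_\rho^1z^{m-\alpha-1}dz .
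\end{equation}
Note that $f(x)^{k+1}x^{2k-1}=\alpha f(x)^kB$. By Proposition~\ref{P1}, \eqref{tail} and \eqref{few},
\begin{equation}\label{split}
\LL(t,x)=\LL_k+\big(\n(\zeta)\delta\delta'\beta^{1-k}\alpha\,\varphi^\eta_{k+1}(k)+o(1)\big)f(x)^kB .
\end{equation}
If $m\le\alpha$, then $\gamma(0+)=\infty$, so \eqref{H} shows that $B=o(H(1))$ and $H(\rho)\sim H(1)$. Lemma~\ref{L5} and \eqref{split} then give the result.

Let $m>\alpha$. We first check that $\varphi_{k+1}(k)<\infty$. On $\mathcal S_{k+1}(k)$ at most one jump is smaller than $1/4$. Suppose that it is $y=a_{l_0}-h_{l_0-1}$. Then
\[
\sum_{l\ne l_0}\big((1-a_l)+h_{l-1}\big)=y .
\]
Of these $2k$ non-negative terms, at most two vanish identically on a given face. The others are part of a system of affine coordinates, because the relation defining the face can be solved for $a_{l_0}$ or $h_{l_0-1}$. So the set $\{y\le w\}$ has measure $O(w^{m+1})$, and $y^{-\alpha-1}$ is integrable.

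Now insert Lemma~\ref{L5} and \eqref{H} into \eqref{split}. Let $x\to\infty$, then $\rho'\to0$, then $\eta\to0$, then $\rho\to0$, and finally $\ve\to0$. We obtain
\[
\frac{\LL(t,x)}{f(x)^k}=c_k\big(H(1)-\gamma(0)B\big)+\n(\zeta)\delta\delta'\beta^{1-k}\alpha\,\varphi_{k+1}(k)B+o\big(H(1)+B\big).
\]
By \eqref{H}, $H(1)-\gamma(0)B\ge-o(B)$, and $\varphi_{k+1}(k)>0$. So the error is of smaller order than the main terms. Since $\gamma(0)=km/(\beta(m-\alpha))$, this is the stated formula. \qed

\subsection{Sums of passage times}

\begin{lemma}\label{L6}
Let $\ve\in(0,1/2)$. For large $K$ and $x$, the following bounds hold uniformly in $a_1,\dots,a_k\in[x/2,2x]$ and $v\in[0,x/\beta]$, with $D:=\sum a_l$ and $S:=\sum\tau^l(a_l)$:
\begin{align}
\int\PP(s+S>t+v)\,\mu(ds,dh)&\le(1+\ve)\,\n(\zeta)\,Q_t\big(D-(1-\ve)\beta v\big)+C_\ve p,\label{up}\\
\PP\big(S>t+v,\ \max_l\overline Y^{\,l}_\infty\le K\big)&\ge(1-\ve)\,Q_t\big(D-(1+\ve)\beta v\big)-C_{\ve,\eta}\,p .\label{low}
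\end{align}
\end{lemma}
\begin{proof}
It suffices to prove the bounds with a factor $1\pm C\ve$ in front. We may replace the $Y^l$ by independent copies of $X$. In \eqref{up} this only increases $S$, and in \eqref{low} it costs $O(p)$. Put
\[
\xi:=\sup_r\big(X_r+(1-\ve)\beta r\big),\qquad \xi':=-\inf_r\big(X_r+(1+\ve)\beta r\big).
\]
Choose $K_0$ with $\PP(\xi'\le K_0)\ge1/(1+\ve)$. By independence of increments, for all $r,w\ge0$ and $d\in\mathbb R$,
\begin{equation}\label{shift}
\frac{1}{1+\ve}\,Q_r\big(d-(1+\ve)\beta w-K_0\big)\le Q_{r+w}(d)\le\EE\,Q_r\big(d-(1-\ve)\beta w+\xi\big).
\end{equation}

\textit{Upper bound.} By the Markov property at time $r$ and (F6), $\PP(\tau_a>r,\,O_a>K)\le\ve\PP(\tau_a>r)$ for all $a$ and $r$, if $K$ is large. Condition on all copies but one. This shows that, given $S>r$, all $k$ overshoots are at most $K$ with probability at least $1-k\ve$. Concatenating the $k$ paths, we get
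\[
\PP(S>r)\le(1+C\ve)\,\PP(\tau_{D+kK}>r)\le(1+C\ve)\,Q_r(D+kK).
\]
Both inequalities in \eqref{shift} give
\[
Q_{t+v-s}(D+kK)\le(1+\ve)\,\EE\,Q_t\big(D-(1-\ve)\beta v+\xi+2\beta s+kK+K_0\big).
\]
By (F2) and (F3), the law of $\xi+2\beta s+kK+K_0$ under $\PP\otimes\n(\zeta>s)ds$ satisfies the hypothesis of Lemma~\ref{L3}. This proves \eqref{up}.

\textit{Lower bound.} We claim that, for $r\asymp x$, all $a$, and large $K$,
\begin{equation}\label{peak}
\PP\big(X_r\ge-a,\ \overline X_\infty>K\big)\le\ve\,Q_r(a)+Cp .
\end{equation}
Let $U$ be the first passage time above $K$. On $\{U<\infty\}$ we have $\xi\ge X_U+\beta U/2\ge K$. Hence $\PP(r<U<\infty)\le Cp$ by (F3). On $\{U\le r\}$, the strong Markov property and \eqref{shift} bound the conditional probability of $\{X_r\ge-a\}$ by
\[
Q_{r-U}(a+X_U)\le2\,Q_r(a+4\xi+K_0).
\]
Lemma~\ref{L3}, applied to the law of $4\xi+K_0$ on $\{\xi\ge K\}$, gives \eqref{peak}.

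By time reversal, $(X_r,X_r-\underline X_r)$ has the law of $(X_r,\overline X_r)$. So \eqref{peak} and Lemma~\ref{L3} yield
\begin{equation}\label{tauQ}
\PP(\tau_a>r)\ge(1-\ve)\,Q_r(a-K)-Cp\ge(1-2\ve)\,Q_r(a)-Cp .
\end{equation}
Together, \eqref{peak} and \eqref{tauQ} show that
\[
\PP(\tau_a>r,\ \overline X_\infty>K)\le C\ve\,\PP(\tau_a>r)+Cp
\]
for $a\ge x/2$ and $x/(4\beta)\le r\le Cx$. The same bound holds for $r<x/(4\beta)$, because then $\PP(\tau_a>r)\ge1/2$. Conditioning on all copies but one, we see that the left side of \eqref{low} is at least $(1-C\ve)\PP(S>t+v)-Cp$. By concatenation, $S$ is stochastically larger than $\tau_D$. Now apply \eqref{tauQ}, \eqref{shift} and Lemma~\ref{L3}.
\end{proof}

\subsection{Proof of Lemma \ref{L5}}\label{S42}

Take $\rho_0$ to be a small multiple of $\rho$. In \eqref{rep} with $j=k$ we may restrict to the event $\mathcal G$ on which every $Y^l$ satisfies Lemma~\ref{L1}(1) with $\ve=\rho_0$. On $\mathcal G$ each duration is at most $(1+C\rho_0)x/\beta$, while the durations sum to $(k+O(\rho_0))x/\beta$. Hence each is at least $(1-C\rho_0)x/\beta$. It follows that $a_l\ge(1-C\rho_0)x$ and $h_l\le C\rho_0x$. Thus $f(y_l)=(1+O(\rho_0))f(x)$ for every $l$.

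Fix the index $i$ of the highest peak, apply Lemma~\ref{L4}, and substitute \eqref{sub}. The error term of Lemma~\ref{L4} is $o(1)$ times an integral of the kind estimated in the upper bound below, with larger windows. It may therefore be ignored in both bounds.

Fix $a_k$, $r$, the durations and the paths, and integrate over $a_{k-1},\dots,a_1$ in this order. For $l\ne i$ the variable $a_l$ runs over the interval $[-\underline Y^l_{v_l},\,x'-M_l]$. For $l=i$ it runs over the part of $x-M_i+\D_{\delta'}$ above $-\underline Y^i_{v_i}$. Put $d:=\delta'+3$. By (F1), up to a factor $(1+O(\rho_0))f(x)$, these integrals are at most
\begin{equation}\label{levels}
\int_0^\infty\one_{\{v_l\le\tau^l(x+d-w_l)\}}\,dw_l\quad(l\ne i),\qquad \delta'\,\one_{\{v_i\le\tau^i(x+d)\}}\quad(l=i).
\end{equation}
On the event $\{\max_l\overline Y^{\,l}_\infty\le K\}$ they are at least the same expressions with $d$ replaced by $-K-1$.

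Next integrate over the durations. Given passage times $\tau^1,\dots,\tau^k$, the set of $(v_1,\dots,v_{k-2})$ for which $0\le v_l\le\tau^l$ for all $l<k$, with $v_{k-1}$ given by \eqref{sub}, has volume
\begin{equation}\label{vol}
\frac{\big((s+\tau^1+\dots+\tau^k-t-r)^+\big)^{k-2}}{(k-2)!}.
\end{equation}
For $k=2$ this means the indicator that the bracket is positive. Formula \eqref{vol} is exact on $\mathcal G$, because the bracket is then at most $C\rho_0x$, which is less than each $\tau^l$ when the bracket is positive.

The expression \eqref{vol} is increasing in $\tau^k$. So the integral over $a_k$ is bounded in the same way as in \eqref{levels}: we write $a_k=x+d-w_k$ if $i\ne k$, and use the factor $\delta'$ with $a_k\le x+d$ if $i=k$. In the lower bound, $d$ is again replaced by $-K-1$.

Let $\lambda_n(dv):=v^{n-1}dv/(n-1)!$ on $(0,\infty)$ for $n\ge1$, and let $\lambda_0$ be the unit mass at $0$. Then $\lambda_n*\lambda_{n'}=\lambda_{n+n'}$. Put $w_i=0$ and $S:=\sum_l\tau^l(x+d-w_l)$. The expectation of \eqref{vol} on $\mathcal G$ is
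\[
\int\PP(s+S>t+r+v,\ \mathcal G)\,\lambda_{k-2}(dv).
\]
The integrand vanishes unless $\sum w_l+\beta v\le\rho x$, provided $\rho_0/\rho$ is small. Lebesgue measure in the $k-1$ variables $w_l$ gives their sum $w$ the law $\lambda_{k-1}$.

Now apply \eqref{up}, absorb the bounded shifts by Lemma~\ref{L3}, and sum over $i$. This gives
\[
\frac{\LL_k}{f(x)^k}\le(1+C\ve)\,k\,\n(\zeta)\delta\delta'\iint_{w+\beta v\le\rho x}Q_t\big(kx-w-(1-\ve)\beta v\big)\,\lambda_{k-1}(dw)\lambda_{k-2}(dv)+C_\ve\,p\,(\rho x)^m .
\]
The double integral is at most
\[
\big((1-\ve)\beta\big)^{2-k}\int_0^{\rho x}\PP(X_t+kx\ge z)\,\lambda_m(dz)=\big((1-\ve)\beta\big)^{2-k}\,\frac{H(\rho)}{m!}.
\]
This is the upper bound. For the lower bound, keep only the region $w+(1+\ve)\beta v\le\rho'x$, bound $s$ below by $0$, and use \eqref{low} in place of \eqref{up}. The $o(1)$ terms from Lemma~\ref{L4} are harmless because $H(\rho)\le H(\rho')+O(B)$ by \eqref{H}. \qed

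\section{Proof of Theorem \ref{T3}}\label{S5}

Let $t\asymp x$ and put $\chi:=xf(x)$. For non-negative quantities we write $F\preceq F'$ if for every $\ve>0$ there is $C_\ve$ such that $F\le(1+\ve)F'+C_\ve\chi$ for large $x$. We write $F\approx F'$ if this holds in both directions. Put
\[
\pi(r,z):=\Pi\big((r+\D_1)\times(z+\D_1)\big).
\]
The rectangles $A\times B$ below have fixed side lengths and lie in $(t/2,2t)\times[x/2,2x]$. All estimates are uniform in their position.

We first put $\Pi$ in a form to which Lemma~\ref{L2} applies. For $u\in[t/4,t/3]$ let $\widetilde\tau_z:=\inf\{r\ge u:X_r<-z\}$. Let $A=(r,r+\ell]$. A big jump during $A$ has probability $O(\chi)$. Suppose that a jump $y$ is added to the path before time $r$, and that afterwards $\tau_z\in A$ or $\widetilde\tau_z\in A$. Then $y$ lies in an interval of length $X_r-\inf_{[r,r+\ell]}X$, and this length has finite mean. So the Mecke formula and (F1) give
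\begin{equation}\label{bigj}
\PP\big(\tau_z\in A\text{ or }\widetilde\tau_z\in A,\ \text{and there is a big jump before }2t\big)=O(\chi).
\end{equation}
Here a big jump after time $r+\ell$ is independent of the passage event and has probability $O(p)$. We handle it separately, as a relative error $o(1)$, and read \eqref{bigj} as referring to big jumps before $r+\ell$.

If $\tau_z\le u$ and there is no such big jump, then $\widetilde\tau_z\le t/2$ outside a negligible event, by Lemma~\ref{L1}(1). Hence $\PP(\tau_z\in A)=\PP(\widetilde\tau_z\in A)+O(\chi)$. With $\tau_a:=0$ for $a<0$, this gives
\begin{equation}\label{Phi}
\Pi\big(A\times(B+y)\big)=|B|\,\EE\Phi(X_u+y)+O(\chi),\qquad \Phi(w):=\frac1{|B|}\int_B\PP(\tau_{z+w}\in A-u)\,dz .
\end{equation}

\begin{lemma}\label{L7}
\begin{enumerate}
\item[(1)] If $A\times B$ stays within a bounded distance of $(r,z)$, then $\Pi(A\times B)\approx|A||B|\,\pi(r,z)$.
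\item[(2)] For every $\ve>0$ there are $K$, $\rho$ and $C$ such that, for $r\in[3t/4,t]$ and large $x$,
\[
\int_K^{\rho x}\n(\zeta>s)\,\pi(r-s,x)\,ds\le\ve\,\pi(r,x)+C\chi .
\]
\end{enumerate}
\end{lemma}

Write $\overline X_u$ as $M$, where $u=t/4$, and let $\mathcal N_0$ be the event that there is no big jump before time $2t$. Put
\[
\Gamma_r:=\int\PP\big(\tau_a\in r+\D_\delta,\ a+M\in x+\D_{\delta'},\ \mathcal N_0\big)\,da .
\]

\begin{lemma}\label{L8}
For every $\ve>0$ and small $\eta$ there is $C$ such that, for $r\in[3t/4,t]$ and large $x$,
\[
|\Gamma_r-\delta\delta'\pi(r,x)|\le\ve\,\pi(r,x)+C\chi .
\]
\end{lemma}

\textbf{\textit{Proof of Theorem~\ref{T3}.}}
By \eqref{tail}, $\LL(t,x)=\LL_1+O(f(x)\chi)$. In \eqref{rep} with $j=1$, we have $h_0\le\rho_0x$, and $\overline Y_\infty=\overline Y_u\le\rho_0x$ outside a negligible event. Hence $f(y_1)=(1+O(\rho_0))f(x)$. Moreover $X=Y$ on $[0,2t]$ on the event $\mathcal N_0$, which is independent of $Y$ and has probability tending to one. Lemma~\ref{L4} now gives
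\[
\LL_1=(1+O(\rho_0))\,f(x)\int\Gamma_{t-s}\,\mu(ds,dh)
\]
up to a negligible term and $o(1)$ times the same integral with larger windows. Apply Lemma~\ref{L8}, then Lemma~\ref{L7}(1) for $s\le K$ and Lemma~\ref{L7}(2) for $s>K$. We obtain $\LL(t,x)/f(x)\approx\n(\zeta)\Pi(R)$, which proves the first claim.

Now let $T=1$ and $\PP(X_t\le-x)\ge c_0>0$. Choose $\gamma\in(1/\alpha,1)$ and $\alpha'\in(1/\gamma,\alpha)$, and put
\[
w(y):=\big(1\wedge(y/x^\gamma)^{\alpha'}\big)\one_{\{y>1\}} .
\]
Then $u\int w\,d\nu\le Cx^{-\kappa}$, with $\kappa=\gamma\alpha'-1>0$. Chernoff's bound with parameter $\kappa\log x$ shows that the sum of $w$ over the jumps before time $u$ is at most a constant $C_N$, outside an event of probability $O(x^{-N})$. The Mecke formula and \eqref{Phi} give, for $A=t+\D_\ell$ and $B=x+\D_1$,
\[
u\int_1^{x/2}w(y)\,\Pi\big(A\times(B+y)\big)\,\nu(dy)\le C\,\Pi(A\times B)+C\chi .
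\]
Fix $\rho\in(0,1/4)$. By regular variation, $w(y)f(y)\ge cf(\rho x)$ for $K\le y\le\rho x$. By Fubini's theorem the left side is therefore at least
\[
c\,xf(\rho x)\,\Pi\big(A\times(x+K+2,\,x+\rho x]\big).
\]
By the law of large numbers and (F5), $-X_t\in(x+K+2,\,x+\rho x/2)$ with probability at least $c_0-o(1)$. If $\ell$ is large, then outside an event of probability $c_0/4$ the difference $X_t-\underline X_t$ is bounded and the infimum falls by at least $1$ during $A$. So the last factor is at least $c_0/2$.

All constants here are independent of $\rho$. With Lemma~\ref{L7}(1) we get $\liminf\Pi(R)/\chi\ge c\rho^{-\alpha-1}-C$. Let $\rho\to0$. \qed

\subsection{Proof of Lemma \ref{L7}}

(1) Fix $A$ and write $\Pi_A(J):=\Pi(A\times(z+J))$. For fixed $\rho>0$, the interval $S=(w,w+\rho]$ has positive $\nu$-measure for all large $w$. Apply Lemma~\ref{L2}(2) with this $S$ to \eqref{Phi}. It gives
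\[
\Pi_A\big((w+\rho,w+\ell]\big)\preceq\Pi_A\big((0,\ell]\big)\preceq\Pi_A\big((w,w+\ell+\rho]\big).
\]
Compare two intervals with a common distant one. This shows that $\Pi_A(J)\preceq\Pi_A(J')$ whenever $|J|<|J'|$, uniformly for $J,J'$ in a bounded set. Cutting into short intervals, we get $\Pi_A(J)/|J|\approx\Pi_A(J')/|J'|$.

Next let $0\le s\le K$. By \eqref{Phi} with $u+s$ in place of $u$, $\Pi((A+s)\times B)=|B|\,\EE\Phi(X_{u+s})+O(\chi)$. By Lemma~\ref{L2}(1), restricting this expectation to $\{|X_s|\le K'\}$ changes it by an arbitrarily small proportion if $K'$ is large. The restricted expectation is
\[
\int_{|y|\le K'}\EE\Phi(X_u+y)\,\PP(X_s\in dy)\approx\PP(|X_s|\le K')\,\EE\Phi(X_u),
\]
by the first step. Thus $\Pi((A+s)\times B)\approx\Pi(A\times B)$. Cutting $A$ into short intervals proves (1).

(2) Lemma~\ref{L2}(3), \eqref{Phi}, part (1) and (F1) give, for large $K$ and small $\rho$,
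\begin{equation}\label{dom}
\int_K^{\rho x}\bnu(y)\,\pi(r,x+y)\,dy\le\ve\,\pi(r,x)+C\chi .
\end{equation}
By the strong Markov property at $\tau_y$ and part (1),
\[
\pi(r,x+y)\ge\tfrac12\sum_{s\in\mathbb N,\ s\le t/8}\PP\big(\tau_y\in s+\D_1,\ O_y\le1\big)\,\big(\pi(r-s,x)-C\chi\big).
\]
The levels $y$ with $\tau_y\in s+\D_1$ form the interval $[-\underline X_s,-\underline X_{s+1})$. Those within distance $1$ of its right end have $O_y\le1$. By (F5) and the law of large numbers, for large $s$,
\[
\int_{\beta s/2}^{2\beta s}\PP\big(\tau_y\in s+\D_1,\ O_y\le1\big)\,dy\ge c .
\]
Insert these two bounds into \eqref{dom} and use (F2). This gives (2), after adjusting $K$, $\rho$ and $\ve$. \qed

\subsection{Proof of Lemma \ref{L8}}

Put $A:=r+\D_\delta$ and $B:=x+\D_{\delta'}$. We split $\Gamma_r$ according to whether $M\le K$.

\textbf{(i)} On $\{M\le K\}$ the variable $a$ stays in a bounded interval. By \eqref{bigj}, \eqref{Phi}, Lemma~\ref{L2}(4) and Lemma~\ref{L7}(1), we may drop $\mathcal N_0$ and replace $M$ by $\overline X_{K'}$. If $K'$ is large and $\eta$ is small, the error is at most $\ve\pi(r,x)+C\chi$.

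Cut $[0,K]$ into short intervals $J$. On $\{\overline X_{K'}\in J\}$, the condition on $a$ lies between two deterministic conditions, given by intervals of length $\delta'-|J|$ and $\delta'+|J|$. By Lemma~\ref{L2}(1) and Lemma~\ref{L7}(1), this part of $\Gamma_r$ is therefore
\[
\PP(\overline X_{K'}\le K)\,\delta\delta'\,\pi(r,x)+O(\ve)\,\pi(r,x)+O(\chi).
\]
The probability in front is close to one for large $K$.

\textbf{(ii)} Let $\Pi^\downarrow$ be defined like $\Pi$, for the process $X_{G+\cdot}-\overline X_\infty$ of (F4). Choose $K_0$ such that $G$, $\overline X_\infty$ and $-\underline X_{G-}$ are all at most $K_0$ with probability at least $1/2$. On that event, a passage of this process below $-z$ at time $v$ is the first passage of $X$ below $\overline X_\infty-z$, at time $G+v$. By (F4) and Lemma~\ref{L7}(1), for $0\le g\le t/8$,
\[
\Pi^\downarrow\big((A-g)\times B\big)\le2\,\Pi\big((A-g+[0,K_0])\times(B-[0,K_0])\big)\le C\pi(r-g,x)+C\chi .
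\]
On $\mathcal N_0$, outside a negligible event, $M$ is the supremum of $X$ over $[0,2t]$, it is reached before time $\rho x$, and $X_{2t}\le-cx$. Given the path up to time $2t$, it is then the overall supremum with probability at least $1/2$. So, by (F4), the part of $\Gamma_r$ with $M>K$ is at most
\[
2\,\EE\big[\Pi^\downarrow\big((A-G)\times B\big);\ \overline X_\infty>K,\ G\le\rho x\big]+O(x^{-N})
\le C\,\EE\big[\pi(r-G,x);\ \overline X_\infty>K,\ G\le\rho x\big]+C\chi .
\]
The density of $G$ is $\n(\zeta>s)/\n(\zeta)$. So Lemma~\ref{L7}(2) bounds the contribution of $\{G>K_1\}$ by $\ve\pi(r,x)+C\chi$, for large $K_1$ and small $\rho$. By Lemma~\ref{L7}(1), the contribution of $\{G\le K_1\}$ is at most $C\,\PP(\overline X_\infty>K)\,\pi(r,x)+C\chi$. Take $K$ large. \qed

\subsection{Proof of Corollary \ref{Cor}}

Let $k=1$, let $u\in[t/4,t/3]$ be an integer, and let $g_u$ be the normal density with mean $-\beta u$ and variance $\varsigma^2u$. Let $X'$ be an independent copy of $X$, and put $I:=[-\underline X'_{t-u},-\underline X'_{t-u+\delta})$. By \eqref{Phi},
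\[
\Pi(R)=\EE\int_I\PP\big(a-X_u\in x+\D_{\delta'}\big)\,da+O(\chi).
\]
The law of $X_1$ is non-lattice by Condition~\ref{C}. So Stone's local limit theorem \cite{Sto} and (F5) give
\[
\Pi(R)=\delta'\,\EE\big[|I|\,g_u(-X'_{t-u}-x)\big]+o(x^{-1/2}).
\]
With probability tending to one, $|I|$ is determined by the increments of $X'$ after time $t-u-\sqrt x$. The centred displacement over this period is $o(\sqrt x)$ in probability. Hence the expectation factorizes asymptotically. By (F5) and the central limit theorem, $\Pi(R)\sim\beta\delta\delta'g_t(-x)$. Theorem~\ref{T3} gives the first line.

Let $k\ge2$. The Fuk--Nagaev inequality \cite{Nag} gives, for every $r>0$ and some $c=c(r)>0$,
\[
\PP(X_t+\beta t>y)\le Ct\bnu(cy)+C(t/y^2)^r,\qquad y\ge\sqrt t .
\]
Integrate this against $y^{m-1}dy$. If $k<\alpha+\frac12$, that is $m<2\alpha-2$, then $t\int_{\sqrt x}^xy^{m-1}\bnu(y)\,dy$ and $B$ are both $o(x^{m/2})$. The central limit theorem then identifies $H(1)$, and Theorem~\ref{T2} gives the second line. If $k>\alpha+\frac12$, then $m>\alpha$, $x^{m/2}=o(B)$ and $H(\rho)\le Cx^{m/2}+C\rho^{m-\alpha}B$. By \eqref{H}, $H(1)\sim\gamma(0)B$, which gives the third line. \qed

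\section{Proof of Theorem \ref{T4}}\label{S6}

We begin with a polynomial lower bound. For small $\eta$ we have $\varphi_8^\eta(T)>0$ for all $T\in[2,7]$. By Proposition~\ref{P1} and a subsequence argument,
\begin{equation}\label{poly}
\LL(r,x)\ge x^{-C}\qquad\text{uniformly in }2x/\beta\le r\le7x/\beta .
\end{equation}
The same bound holds for the killed process started in a compact subset of $(0,\infty)$. Since $\LL\le\n(\zeta>1)$ and $\Lambda(\theta_x)=O(x^{-1}\log x)$, this proves the theorem for $t\le7x/\beta$. From now on $t>7x/\beta$.

In the rest of the proof we take $b:=x/\log^2x$ in the definition of $Y$. Fix $\kappa\in[-1,1]$ and put $\theta:=\theta_x+\kappa/x$. Then $\theta b\to0$, and the definition of $\theta_x$ gives
\begin{equation}\label{weight}
\frac{f(x)e^{\theta x}}{\beta\theta^2}\to e^\kappa .
\end{equation}
Let $\psi(\theta):=\log\EE\,e^{\theta Y_1}$. The Gaussian part, the positive jumps and the deleted mean contribute $O(x^{-(\alpha\wedge2)+o(1)})$ to $\psi(\theta)+\Lambda(\theta)$. Therefore
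\begin{equation}\label{psi}
\psi(\theta)=-\Lambda(\theta_x)+O(|\kappa|/x)+o(1/x),\qquad \psi'(\theta)\to-\beta,\qquad \bnu(b)=o(1/x).
\end{equation}

Let $\PP^\theta$ be the law under which $Y$ is tilted by $e^{\theta Y_v-v\psi(\theta)}$. Its L\'evy measure is at most $e\nu$ and its mean tends to $-\beta$. Splitting the jumps at a large fixed size shows that $\sup_{v\ge K}|Y_v/v+\beta|\to0$ in $\PP^\theta$-probability as $K,x\to\infty$. It follows that $\overline Y_\infty$ is tight under $\PP^\theta$, and so are the overshoots, by the argument in (F6).

Consider a path of duration $v$ from level $a$ to level $a'$, with big jumps $y_i$ at times $t_i$. Its original weight equals its weight under $\PP^\theta\otimes\prod_ie^{\theta y_i}\nu_b(dy_i)\,dt_i$ multiplied by
\begin{equation}\label{untilt}
\exp\big\{v\psi(\theta)-v\bnu(b)+\theta(a-a')\big\}.
\end{equation}
For levels in $[0,x+\delta']$ we have $|\theta(a-a')|\le C\log x$.

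\medskip
\textbf{(i) Upper bound.} Let $\kappa<0$ and $x':=x+\delta'$. Fix $\ve>0$. Delete the jumps of $Y$ below $-K$, for a large $K$. This raises the path, keeps the mean below $-(1-\ve)\beta$, and bounds the overshoots by $K$. By Wald's identity, from any starting point the $\PP^\theta$-expected time spent in $[0,\ell]$ before passing below zero is at most $(\ell+K)/((1-\ve)\beta)$.

A big jump $y$ that lands in $[0,x']$ must start in $[0,x'-y]$. So the tilted weight of one descent followed by such a jump is at most
\[
\frac1{(1-\ve)\beta}\int_b^{x'}(x'-y+K)\,e^{\theta y}\,\nu(dy)\sim\frac{f(x)e^{\theta x}}{(1-\ve)\beta\theta^2}\to\frac{e^\kappa}{1-\ve}.
\]
Here the range $y\le(1-\rho)x$ contributes $o(1)$ for each fixed $\rho>0$, since $e^{\theta x}=x^{\alpha-1+o(1)}$, and Condition~\ref{C} evaluates the rest. For small $\ve$ the limit is below one. The total tilted weight of the paths that stay in $[0,x']$ is then bounded by a convergent geometric series. By \eqref{untilt} and the Markov property at time $1$,
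\[
\LL(t,x)\le C_\kappa\,\n(\zeta>1)\,x^Ce^{(t-1)\psi(\theta)} .
\]

\textbf{(ii) Lower bound.} Let $\kappa>0$, and put $A:=[x/2,x-K]$ for a large $K$. A \textsl{tooth} is a piece of path that starts in $A$, stays in $[0,x]$, and makes its first big jump at a time in $[x/(4\beta),2x/\beta]$, landing in $A$. Fix a large $R$. Uniformly in $h\in[0,R/\theta]$, the tilted rate of jumps from $h$ into $A$ is
\[
\int\one_{\{h+y\in A\}}\,e^{\theta y}\,\nu_b(dy)\sim\frac{f(x)e^{\theta(x-h)}}{\theta}.
\]
With $\PP^\theta$-probability at least $1-\ve$, the process $Y$ rises by at most $K$, reaches level $R/\theta$ at an admissible time with overshoot $o(1/\theta)$, and then follows slope $-\beta$ to within $o(1/\theta)$ until it is within $o(1/\theta)$ of zero. So, by \eqref{weight}, from every point of $A$ the tilted weight of a tooth is at least
\[
(1-\ve-o(1))\,\frac1\beta\int_0^{R/\theta}\frac{f(x)e^{\theta(x-h)}}{\theta}\,dh\to(1-\ve)(1-e^{-R})\,e^\kappa .
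\]
This exceeds one for suitable $K$ and $R$.

We now construct a set of excursions in four steps.
\begin{enumerate}
\item The excursion jumps into $A$ before time $1$, without having exceeded $x$. By compensation this has measure at least $x^{-C}$.
\item It performs teeth until the first landing after time $t-6x/\beta$, which occurs before $t-4x/\beta$. By induction on the number of teeth, these paths have tilted weight at least one. By \eqref{untilt} their probability is at least $x^{-C}e^{t(\psi(\theta)-\bnu(b))}$.
\item Without exceeding $x$, it descends into a fixed interval $[1,K_1]$ within time $2x/\beta$. By (F6) this has probability at least $c$.
\item The remaining time now lies in $[2x/\beta,6x/\beta]$. The excursion attains its height in $x+\D_{\delta'}$ and ends in $t+\D_\delta$. By \eqref{poly} for the killed process, this has probability at least $x^{-C}$.
\end{enumerate}
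Hence $\LL(t,x)\ge x^{-C}e^{t(\psi(\theta)-\bnu(b))}$.

The exponents $C$ in (i) and (ii) do not depend on $\kappa$. Use \eqref{psi} and let $\kappa\to0$ to obtain the first assertion.

Finally, suppose that $\EE[X_1^-\log^+X_1^-]<\infty$. For small $\theta$ and $y<-1$ we have
\[
\log(1/\theta)\,\big(\theta y^2\wedge|y|\big)\le C|y|\log(e+|y|).
\]
Dominated convergence gives $\beta\theta-\Lambda(\theta)=o(\theta/\log(1/\theta))$, and this is $o(1/x)$ at $\theta=\theta_x$. \qed

\end{document}
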